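\documentclass[envcountsect]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{environ}

\newcommand{\repeattheorem}[1]{%
  \begingroup
  \renewcommand{\thetheorem}{\ref{#1}}%
  \expandafter\expandafter\expandafter\theorem
  \csname reptheorem@#1\endcsname
  \endtheorem
  \endgroup}
\NewEnviron{reptheorem}[1]{%
  \global\expandafter\xdef\csname reptheorem@#1\endcsname{%
    \unexpanded\expandafter{\BODY}}%
  \expandafter\theorem\BODY\unskip\label{#1}\endtheorem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PrA}{\mathbf{PrA}}
\newcommand{\BA}{\mathbf{BA}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Tr}{Tr}
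\DeclareMathOperator{\len}{len}

\begin{document}
\title{A Classification of Interpretations of Presburger Arithmetic in B\"uchi Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Pakhomov and Zapryagaev proved that, up to definable isomorphism, only one model of Presburger Arithmetic can be interpreted in $(\NN,+)$. We extend their theorem to a complete classification of the models interpreted in B\"uchi Arithmetic, that is, of all automatic presentations. The growth rate of the domain is a complete invariant, and its possible values are exactly the roots of Pisot numbers. The classification also holds for the unordered group $(\ZZ,+)$, whose order turns out to be regular in every automatic presentation. We deduce that no finitely axiomatized theory with an automatic model interprets Presburger Arithmetic. Along the way we determine all automatic torsion-free abelian groups.
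\end{abstract}

\section{Introduction}

We write $\PrA$ for Presburger Arithmetic, the complete theory of $(\NN,+)$. For $k\ge2$, B\"uchi Arithmetic $\BA_k$ is the complete theory of $\fN_k=(\NN,+,V_k)$, where $V_k(x)$ is the largest power of $k$ dividing $x$ and $V_k(0)=0$. The structures interpretable in $\fN_k$ are exactly the \emph{automatic} ones, those that can be presented by finite automata \cite{bg}.

A.~Visser conjectured that no finitely axiomatized subtheory of $\PrA$ interprets $\PrA$. After work of J.~Zoethout \cite{zoethout} on the one-dimensional case, F.~Pakhomov and A.~Zapryagaev \cite{pz} derived the conjecture from the following theorem: every model of $\PrA$ interpreted in $(\NN,+)$ is definably isomorphic to $(\NN,+)$. They later described the linear orders definable in $\PrA$ \cite{pz2}. M.~Engler and B.~Zayton \cite{ez} and Visser \cite{visser} have studied this kind of rigidity for other theories.

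For interpretations in $\fN_k$, Zapryagaev \cite{zap} showed that every interpreted model of $\PrA$ is still standard. The isomorphism need not be definable, as the Fibonacci numeration system shows. More generally, addition is regular in numeration systems built from a \emph{Pisot number}, a real algebraic integer $\theta>1$ whose other conjugates have modulus less than $1$ \cite{frougny,bh,ccdo}. Converses are known for particular kinds of representation, such as normalization in a real base \cite{bf}. For abstract numeration systems, J.~Peltom\"aki and V.~Salo \cite{ps} remark that they know no non-Pisot example with the radix order and regular addition. V.~B\'ar\'any \cite{barany} characterized the automatic presentations of complete structures such as $\fN_k$, but $(\NN,+)$ is not of this kind.

We classify all interpretations of $\PrA$ in $\fN_k$, in all dimensions. For an interpreted model $\fA$, let $g_{\fA}(N)$ be the number of its elements that are coded by some tuple of numbers less than $N$.

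\begin{reptheorem}{main}
Let $\fA$ be a model of $\PrA$ interpreted in $\fN_k$. Then:
\begin{enumerate}[(a)]
\item $\fA\cong(\NN,+)$;
\item $g_{\fA}(N)=\Theta(N^{\delta})$, where $\delta=\delta(\fA)$ equals $\frac1q\log_k\theta$ for a Pisot number $\theta$ and an integer $q\ge1$, and every number of this form occurs;
\item two such models are definably isomorphic if and only if they have the same exponent $\delta$. In particular, the isomorphism in (a) is definable if and only if $\delta(\fA)=1$.
\end{enumerate}
\end{reptheorem}

Part (a) is Zapryagaev's result; our contribution is (b) and (c). When $\fA$ is interpreted in $(\NN,+)$, the theorem applies for all $k$ at once, and the theorem of \cite{pz} follows (Corollary~\ref{pzcor}).

The argument of \cite{pz} rests on the order of the interpreted model. Ours does not use the order, and shows that it can always be recovered.

\begin{reptheorem}{integers}
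Every model of $\Th(\ZZ,+)$ interpreted in $\fN_k$ is isomorphic to $(\ZZ,+)$, and the order that it inherits from $\ZZ$ is definable in $\fN_k$.
\end{reptheorem}

Thus the order is regular in every automatic presentation of $(\ZZ,+)$. This answers a question going back to B.~Khoussainov; see \cite{semi}.

The classification gives a strong form of Visser's conjecture, which covers B\"uchi Arithmetic as well.

\begin{reptheorem}{finite}
No finitely axiomatized theory with an automatic model interprets $\PrA$, or even $\Th(\ZZ,+)$. In particular, no finitely axiomatized subtheory of $\BA_k$ interprets $\PrA$ or $\BA_k$.
\end{reptheorem}

These theorems come from one structural fact: after a definable change of coding, every interpreted torsion-free abelian group is a positional numeration system with linearly recurrent weights. This fact also determines which groups occur. T.~Tsankov \cite{tsankov} proved that $(\QQ,+)$ does not. G.~Braun and L.~Str\"ungmann \cite{bs} showed that such a group is an extension of $\ZZ^m$ by a finite sum of Pr\"ufer groups, and A.~Nies and P.~Semukhin \cite{ns} constructed indecomposable examples. We obtain a necessary and sufficient condition.

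\begin{reptheorem}{groups}
For a torsion-free abelian group $A$ the following are equivalent:
\begin{enumerate}[(a)]
\item $A$ is interpretable in $\fN_k$;
\item $A$ is isomorphic to a subgroup of some $\QQ^m$ generated by the terms of finitely many linearly recurrent sequences;
\item $A\cong\{x\in\QQ^m\mid x\in\ZZ_p^m+D_p\text{ for all primes }p\}$, where each $D_p\subseteq\QQ_p^m$ is a subspace spanned by vectors with coordinates algebraic over $\QQ$, and $D_p=0$ for all but finitely many $p$.
\end{enumerate}
\end{reptheorem}

Section~2 recalls B\"uchi Arithmetic and interpretations. In Section~3 we construct the positional form and prove Theorem~\ref{groups}. Section~4 contains the proofs of Theorems~\ref{main} and~\ref{integers}, and Section~5 the proof of Theorem~\ref{finite}.

\section{Preliminaries}

\subsection{B\"uchi Arithmetic}

Unless we say otherwise, \emph{definable} means definable in $\fN_k$. Parameters make no difference, since every number is definable.

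Alphabets are finite and have a distinguished letter $0$. A \emph{string} is a finite sequence of letters, and $|u|$ is its length. A \emph{word} is an infinite sequence $x=x_0x_1\ldots$ in which almost all letters are $0$. We write $\len(x)$ for the least $n$ such that the tail $x_{\ge n}$ consists of zeros. A tuple of words is treated as one word over the product alphabet. We identify a tuple of numbers with its word of base-$k$ digits, least significant first. Every alphabet embeds in some $\{0,\ldots,k-1\}^m$ with $0$ preserved, so we may speak of definable sets of words over any alphabet.

We use two classical theorems; see \cite{bhmv} for both.

\begin{theorem}[B\"uchi--Bruy\`ere]
A set $X$ of words is definable if and only if the strings $u$ with $u00\ldots\in X$ form a regular language.
\end{theorem}

\begin{theorem}[Cobham--Semenov]\label{cs}
A relation definable in both $\fN_2$ and $\fN_3$ is definable in $(\NN,+)$.
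\end{theorem}

An \emph{automaton for $X$} is a deterministic finite automaton for the above language, with all states reachable. A state is \emph{useful} if it lies on an accepting run. A \emph{loop} at a state is a non-empty string leading from that state to itself.

In formulas, a position $n$ is represented by the number $k^n$. In particular, a sequence of words $(s_n)$ is \emph{definable} if the map $k^n\mapsto s_n$ is. The letter $x_n$ and the state of a given automaton after reading $x_{<n}$ are definable functions of $(x,n)$. We order words by length and then lexicographically; this is a definable well-ordering.

The structures $\fN_k$ and $\fN_{k^q}$ have the same definable relations. We may therefore \emph{pass to base $k^q$}, grouping letters into blocks of length $q$. Position $n$ is then represented by $k^{qn}$.

\begin{definition}
A sequence of words $(y_j)$ has \emph{step} $q\ge1$ if there are strings $u,w$ with $|w|=q$, a word $v$ and a number $j_0$ such that $y_j=uw^{j-j_0}v$ for all $j\ge j_0$.
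\end{definition}

Equivalently, for all large $i$ and then all large $j$, the word $y_{j+1}$ arises from $y_j$ by duplicating the block in positions $i,\ldots,i+q-1$. Hence a tuple of sequences has step $q$ if and only if its components do. Two sequences of step $q$ that agree infinitely often agree from some point on. If $(y_j)$ has step $q$, then it is definable in base $k^q$, and $(y_{ej+r})_j$ has step $eq$.

We record a standard pumping argument.

\begin{lemma}\label{pump}
For every definable function $f$ on words there are $C,e\ge1$ such that:
\begin{enumerate}[(a)]
\item $\len(f(x))\le\len(x)+C$ for all $x$ in the domain;
\item if $(y_j)$ lies in the domain and has step $q$, then $(f(y_{ej+r}))_j$ has step $eq$ for every $r$. The same holds for any multiple of $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take an automaton for the graph of $f$, with $C$ states, and put $e=C!$. If (a) failed, we could repeat a loop between positions $\len(x)$ and $\len(x)+C$ and get a second value of $f$ at $x$.

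For (b), fix $j\equiv r\pmod e$ with $j\ge j_0+C$. The run on $(y_j,f(y_j))$ has a loop covering exactly $i$ consecutive copies of $w$, for some $1\le i\le C$. Inserting $he/i$ further copies of this loop gives the pair $(y_{j+he},f(y_{j+he}))$, for every $h\ge0$. \qed
\end{proof}

The sequence $(k^n)$ has step $1$. So for every definable sequence $s$ there is $q$ such that all $(s_{qj+r})_j$ have step $q$, and every multiple of $q$ has this property too.

\subsection{Interpretations}

As in \cite{pz}, an $m$-dimensional interpretation consists of a definable set of $m$-tuples, called \emph{codes}, a definable equivalence relation serving as equality, and definable relations for the symbols of the language. Two interpreted models are \emph{definably isomorphic} if a definable relation on codes induces an isomorphism.

Keeping only the least code of each element gives a definably isomorphic model with the same function $g_{\fA}$. We may thus assume that equality is absolute, and identify elements with words. Then $g_{\fA}(k^n)$ counts the elements of length at most $n$. By Lemma~\ref{pump}(a), the property $g_{\fA}(N)=\Theta(N^\delta)$ is invariant under definable isomorphism.

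\section{Structure of Interpreted Groups}

Throughout this section $A$ is an abelian group interpreted in $\fN_k$ with absolute equality. The signs $+$ and $-$ between words refer to $A$, and juxtaposition is concatenation.

\subsection{Positional Form}

We first show that suitable changes in the first $n$ letters alter an element by a short word. The idea of exploiting small sumsets comes from Tsankov \cite{tsankov}. We combine it with Ruzsa's covering argument \cite{ruzsa}, carried out definably.

\begin{lemma}\label{local}
There are a deterministic finite automaton $\mathcal D$ and a constant $C$ with the following property. If strings $u,u'$ of the same length $n$ lead $\mathcal D$ to the same state and $uv\in A$, then $u'v\in A$ and $\len(uv-u'v)\le n+C$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the alphabet, $c$ the number of states of an automaton for $A$, and $\mathcal A$ an automaton for the relation $x+y=z$, with state set $Q$. Fix $n$ and put
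\[
B=\{y\in A\mid\len(y)\le n+c\},\qquad F_v=\{x\in A\mid x_{\ge n}=v\}.
\]
A string of length $n$ that extends to an element of $A$ also extends to an element of $B$. Hence $B\neq\emptyset$ and $|F_v|\le|B|$ for every word $v$.

Let $x\in F_v$, $y\in B$ and $z=x+y$. For fixed $v$, the tail $z_{\ge n}$ is determined by $y_{\ge n}$ and the state of $\mathcal A$ after $n$ letters of $(x,y,z)$. Indeed, if $(x',y',z')$ has the same data, then $\mathcal A$ accepts $(x,y,z_{<n}z'_{\ge n})$, so $z'_{\ge n}=z_{\ge n}$. Thus $F_v+B$ is covered by at most $K=|Q||\Sigma|^c$ sets $F_{v'}$, and
\[
|F_v+B|\le K|B|.
\]

Choose $r_1,r_2,\ldots$ in turn, taking for $r_i$ the least element of $F_v$ such that $r_i+B$ is disjoint from all earlier $r_j+B$. At most $K$ elements are chosen. For $x\in F_v$, the set $x+B$ meets some $r_i+B$; let $\chi(x,n)$ be the least such $i$.

Since $K$ does not depend on $n$ or $v$, each of the $K$ relations ``$x\in A$ and $\chi(x,n)=i$'' is definable. Their automata read the pair $(x,k^n)$, whose second component begins with $n$ zeros. Let $\mathcal D$ be the product of these automata, with the second input fixed to $0$.

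If $u,u',v$ are as in the statement, then $u'v\in A$ and $\chi(uv,n)=\chi(u'v,n)$. So both words lie in the same set $r_i+B-B$, and their difference lies in $B-B+B-B$. Now apply Lemma~\ref{pump}(a). \qed
\end{proof}

\begin{definition}
The group $A$ is in \emph{positional form} if for each letter $a$ there is a definable sequence $c(a)=(c_n(a))_n$ in $A$, with $c(0)=0$, such that
\[
x=\sum_n c_n(x_n)\qquad\text{for all }x\in A.
\]
We call the sequences $c(a)$ the \emph{weights}.
\end{definition}

Passing to base $k^q$ preserves this form: a block $b$ has weight $\sum_{r<q}c_{qj+r}(b_r)$ at position $j$.

\begin{theorem}\label{positional}
Every abelian group interpreted in $\fN_k$ is definably isomorphic to one in positional form.
\end{theorem}
\begin{proof}
Keep $\mathcal A,\mathcal D,C$ from Lemma~\ref{local}. The \emph{type} of a word $v$ records, for each word $g$ with $\len(g)\le C$, the states from which $\mathcal A$ accepts $(v,g,v)$. There are finitely many types.

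Let $u,u',v$ be as in Lemma~\ref{local}, and let $v'$ have the same type as $v$. Put $y=uv-u'v$. Then $\mathcal A$ accepts $(u'v,y,uv)$, and $\len(y_{\ge n})\le C$. So it also accepts $(u'v',y,uv')$, which gives
\begin{equation}\label{rect}
uv-u'v=uv'-u'v'.
\end{equation}

For $x\in A$, let $\tau_n$ be the state of $\mathcal D$ after reading $x_{<n}$. Obtain $x^{(n)}\in A$ by replacing $x_{<n}$ with the lexicographically least string of length $n$ leading to $\tau_n$. With $N=\len(x)$ we have
\[
x=\sum_{n<N}\bigl(x^{(n)}-x^{(n+1)}\bigr)+x^{(N)}.
\]
Define a word $\hat x$ over a new alphabet by
\[
\hat x_n=(\tau_n,\ x_n,\ \text{type of }x_{>n})\quad(n<N),\qquad \hat x_N=\tau_N,
\]
with a new letter $0$ in all later positions.

The words $x^{(n)}$ and $x^{(n+1)}$ share the tail $x_{>n}$. Their prefixes of length $n+1$ are determined by $n,\tau_n,x_n$ and lead $\mathcal D$ to the same state. By \eqref{rect}, the $n$-th summand above depends only on $n$ and $\hat x_n$. Likewise $x^{(N)}$ depends only on $N$ and $\hat x_N$. Call these elements $c_n(\hat x_n)$, and put $c_n(a)=0$ in all other cases.

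The map $x\mapsto\hat x$ is injective. It is definable, as are $(x,n)\mapsto x^{(n)}$ and hence the sequences $c(a)$. Transport the group structure along this map. \qed
\end{proof}

\subsection{Linear Recurrences}

From now on $A$ is torsion-free, so it embeds in $V=A\otimes\QQ$. Let $t$ be the shift operator on sequences in $V$, given by $(ts)_n=s_{n+1}$. A sequence is \emph{(linearly) recurrent} if a non-zero polynomial in $\QQ[t]$ annihilates it. Polynomials in $\ZZ[t]$ take definable sequences in $A$ to definable sequences.

\begin{theorem}\label{recurrent}
The weights of a torsion-free group in positional form are recurrent.
\end{theorem}
\begin{proof}
Consider all sequences in $V$ modulo the recurrent ones. A non-zero polynomial in $t$ acts surjectively on sequences, and injectively on this quotient. So the quotient is a vector space over $\QQ(t)$. Constant sequences and finitely supported sequences vanish in it. Given $q$, let $e_{a,r}$ be the class of $(c_{qj+r}(a))_j$, for $a\ne0$ and $0\le r<q$.

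Let $y_j=uw^{j-j_0}v$ be a sequence of step $q$ in $A$. Index the two-sided word $\omega=\ldots wwwv$ by $\ZZ$ so that the $n$-th letter of $y_j$ is $\omega_{n-qj}$, for $n\ge|u|$ and $j\ge j_0$. Then
\[
y_j=\mathrm{const}+\sum_{n\ge|u|}c_n(\omega_{n-qj}).
\]
Writing $n=q(j+h)+r$, we find that the class of $y$ is
\begin{equation}\label{class}
[y]=\sum_{a,r}P_{a,r}(t)\,e_{a,r},\qquad P_{a,r}(t)=\sum_{h:\ \omega_{qh+r}=a}t^h.
\end{equation}
Here $P_{a,r}$ is a finite sum, possibly together with a tail $\sum_{h<h_0}t^h$, which stands for $t^{h_0}/(t-1)$. This is correct because the partial sums $S_j=\sum_{i_0\le i<j+h_0}s_i$ of any sequence $s$ satisfy $S_{j+1}-S_j=s_{j+h_0}$ for large $j$. At real arguments greater than $1$, the series $P_{a,r}$ converges to the rational function that it denotes.

By Lemma~\ref{pump}(a), applied to the weights and to doubling, there is an integer $C$ such that
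\[
\len(2^Nc_n(a))\le n+C(N+1)\qquad\text{for all }N,n,a.
\]
Choose a real $z>1$ with $z^C<2$. Next choose $N$ with $z^{C(N+1)}/(z-1)<2^N$. Finally choose $q$ so that all sequences $(2^Nc_{qj+r}(a))_j$ have step $q$. Applying \eqref{class} to them gives a square system
\[
2^Ne_{a,r}=\sum_{a',r'}P^{a,r}_{a',r'}(t)\,e_{a',r'}.
\]
The word $\omega$ for row $(a,r)$ vanishes at all indices $i\ge r+C(N+1)$. Therefore
\[
\sum_{a',r'}P^{a,r}_{a',r'}(z^q)\,z^{r'}=\sum_{i:\ \omega_i\ne0}z^i\le\frac{z^{r+C(N+1)}}{z-1}<2^Nz^r.
\]
So the non-negative matrix $P(z^q)$ has spectral radius less than $2^N$. Hence $\det(2^NI-P(t))$ is a non-zero rational function, and all $e_{a,r}$ are zero. If $f(t)\neq0$ annihilates all the sequences $(c_{qj+r}(a))_j$, then $f(t^q)$ annihilates $c(a)$. \qed
\end{proof}

By the Chinese remainder theorem, a recurrent sequence $s$ is uniquely a sum of three parts, all lying in $\QQ[t]s$. One is finitely supported, one is polynomial in $n$, and one is \emph{exponential}, that is, annihilated by some $f\in\ZZ[t]$ with $f(0)f(1)\ne0$.

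\begin{lemma}\label{nopoly}
The polynomial part of a recurrent definable sequence in $A$ is constant.
\end{lemma}
\begin{proof}
Suppose it has degree $h\ge1$. Apply $t^N(t-1)^{h-1}f(t)$, with $f$ as above and $N$ large. We obtain a definable sequence $s_n=ng+g'$ with $g\ne0$. The equation $s_i+s_0=2s_n$ then defines $i=2n$. So $k^n\mapsto k^{2n}$ is definable, contrary to Lemma~\ref{pump}(a). \qed
\end{proof}

\subsection{Torsion-Free Groups}

\repeattheorem{groups}
\begin{proof}
(a)$\Rightarrow$(b). The terms of the weights generate $A$, and the terms of a recurrent sequence span a finite-dimensional space. Apply Theorems~\ref{positional} and~\ref{recurrent}.

(b)$\Rightarrow$(c). We may assume that $A$ spans $\QQ^m$. Let $L$ be the $\ZZ[t]$-module generated by the given sequences, and let $W=\QQ L$. Then $W$ is finite-dimensional, and $A$ is the image of $L$ under $\mathrm{ev}\colon s\mapsto s_0$. Let $f$ be the characteristic polynomial of $t$ on $W$.

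Over $\QQ_p$, write $f=f^+f^-$ with monic factors, where $f^+$ collects the roots of absolute value greater than $1$. Let $W\otimes\QQ_p=W^+\oplus W^-$ be the corresponding decomposition. The module $\ZZ_pL$ is $t$-invariant and contains a neighbourhood of $0$. Since $t^{-n}y\to0$ for $y\in W^+$, it contains $W^+$. Its projection to $W^-$ is finitely generated over $\ZZ_p$, because $f^-$ has coefficients in $\ZZ_p$.

Put $D_p=\mathrm{ev}(W^+)$. Then $\ZZ_pA$ contains $D_p$ and is finitely generated modulo $D_p$. The coefficients of $f^+$ are algebraic over $\QQ$ and $W^+=\ker f^+(t)$, so $D_p$ is spanned by algebraic vectors.

For almost all $p$, the polynomial $f$ has coefficients in $\ZZ_p$. For those $p$ we have $D_p=0$, and $\ZZ_pA$ is generated by the first $\dim W$ terms of the given sequences. Adding finitely many elements for the other primes, we get a finitely generated $\Lambda\subseteq A$ of rank $m$ with $\ZZ_pA=\ZZ_p\Lambda+D_p$ for all $p$. Choose coordinates with $\Lambda=\ZZ^m$. Now (c) follows, since $A/\ZZ^m$ is the direct sum of its primary components $\ZZ_pA/\ZZ_p^m$.

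(c)$\Rightarrow$(a). For each $p$ with $D_p\ne0$, take a number field $K\subseteq\QQ_p$ and a basis $(v_{p,i})_i$ of $D_p$ in $\mathcal O_K^m$. The inclusion determines a prime $\mathfrak p$ of $K$ with $K_{\mathfrak p}=\QQ_p$. By Minkowski's theorem, for large $h$ there is a non-zero $\beta\in\mathfrak p^{-h}$ whose archimedean absolute values are all less than $1$. The product formula gives $|\beta|_p>1$.

Expanding in powers of $\beta^{-1}$, we see that every element of $\QQ_p$ is congruent modulo $\ZZ_p$ to a finite sum $\varphi=\sum_{n\ge0}a_n\beta^n$ with integer digits $0\le a_n<|\beta|_p$. For $\varphi\in\ZZ[\beta]$, the vector $\varphi v_{p,i}$ is integral away from $\mathfrak p$. As the trace is the sum of the local traces,
\[
\Tr_{K/\QQ}(\varphi v_{p,i})\in\ZZ[1/p]^m,\qquad
\Tr_{K/\QQ}(\varphi v_{p,i})\equiv\varphi v_{p,i}\pmod{\ZZ_p^m}.
\]
Hence the group in (c) consists exactly of the vectors
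\begin{equation}\label{code}
z+\sum_{p,i}\Tr(\varphi_{p,i}v_{p,i}),\qquad z\in\ZZ^m,
\end{equation}
where each $\varphi_{p,i}$ is a finite sum as above. We code such a vector by $z$, written in base $k$ with signs, and by the digit words of the $\varphi_{p,i}$.

To define equality and addition, it suffices to define when \eqref{code} vanishes, for digits in any fixed finite set of integers. If it vanishes, then $\sum_i\varphi_{p,i}v_{p,i}\in\ZZ_p^m$, so $|\varphi_{p,i}|_p$ is bounded by linear independence. These numbers are also integral away from $\mathfrak p$ and bounded at the archimedean places. So only finitely many values of the $\varphi_{p,i}$, and of $z$, are possible.

It remains to recognize the condition $\sum a_n\beta^n=\varphi$ for a fixed $\varphi$. Read the digits from the most significant one. If the condition holds, the intermediate values are
\[
\sum_{n\ge j}a_n\beta^{n-j}=\beta^{-j}\varphi-\sum_{n<j}a_n\beta^{n-j}.
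\]
The left side is integral away from $\mathfrak p$ and bounded at the archimedean places. The right side is bounded at $\mathfrak p$. So these values lie in a finite set, and an automaton can keep track of them. Regular languages are closed under reversal, which finishes the proof. \qed
\end{proof}

\begin{corollary}\label{standard}
Every model of $\Th(\ZZ,+)$ interpreted in $\fN_k$ is isomorphic to $\ZZ$.
\end{corollary}
\begin{proof}
In (c), the group $A/pA$ has order $p^{m-\dim D_p}$. This must equal $p$ for all $p$, so $m=1$ and all $D_p$ vanish. \qed
\end{proof}

\section{Classification of Interpreted Models}

\subsection{Pisot Models}

Let $\theta$ be a Pisot number; the integers $2,3,\ldots$ are included. We write $\Tr$ for the trace of $\QQ(\theta)$ over $\QQ$. The next lemma is a version of the classical construction in \cite{frougny,bf}.

\begin{lemma}\label{pisot}
Let $d\colon\Sigma\to\QQ(\theta)$ satisfy $d(0)=0$, and let $b\in\QQ$. The set of words $x$ with $\Tr\bigl(\sum_nd(x_n)\theta^n\bigr)\ge b$ is definable.
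\end{lemma}
\begin{proof}
Read the letters from the most significant one, starting with $\varphi=0$ and updating by $\varphi\mapsto\theta\varphi+d(a)$. All values lie in a fixed lattice $\frac1N\ZZ[\theta]$, and their images under the non-identity embeddings of $\QQ(\theta)$ are uniformly bounded. So for each $R$ only finitely many values satisfy $|\varphi|\le R$.

If $R$ is large and $|\varphi|>R$, then $\Tr\varphi-b$ has the sign of $\varphi$, and all later values keep this sign and have modulus greater than $R$. Thus finitely many states suffice. Now reverse the language. \qed
\end{proof}

Fix an integer sequence $(U_n)$ with $U_0=1$ that is annihilated by the minimal polynomial of $\theta$. Then $U_n=\Tr(\alpha\theta^n)$ for some non-zero $\alpha\in\QQ(\theta)$, and $M_n=\max_{i\le n}|U_i|$ is $\Theta(\theta^n)$. Choose an integer $D$ with $M_{n+1}\le DM_n$ for all $n$. Give a word $y$ over $\{-D,\ldots,D\}$ the \emph{value} $\sum y_nU_n$.

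Every integer $z$ with $|z|\le DM_n$ is the value of a word of length at most $n+1$. This is clear for $n=0$, and follows by induction if $M_n=M_{n-1}$. Otherwise $M_n=|U_n|$, and we write $z=aU_n+z'$ with $|a|\le D$ and $|z'|<M_n\le DM_{n-1}$.

By Lemma~\ref{pisot}, equality, order and addition of values are definable. Working in base $k^q$, we obtain an interpreted copy $\fP(\theta,q)$ of $(\ZZ,+,<)$. Words of length at most $n$ take $\Theta(\theta^n)$ non-negative values. So the non-negative part of $\fP(\theta,q)$ is a model of $\PrA$ with exponent
\begin{equation}\label{exponent}
\delta=\tfrac1q\log_k\theta.
\end{equation}

\begin{definition}
Let $A$ be an interpreted group with an isomorphism $\nu\colon A\to\ZZ$. We say that $A$ is in \emph{$\theta$-form} if
\[
\nu(x)=\Tr\Bigl(\sum_nd(x_n)\theta^n\Bigr)+\kappa(x)\qquad\text{for all }x\in A,
\]
where $d\colon\Sigma\to\QQ(\theta)$ satisfies $d(0)=0$, and $\kappa\colon A\to\QQ$ has finite range and definable fibres.
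\end{definition}

Suppose $A$ is in $\theta$-form in base $k^q$. By Lemma~\ref{pisot}, the relation $\nu(x)=\sum y_nU_n$ is definable. So $A$ is definably isomorphic to the group $\fP(\theta,q)$, by a map preserving values.

Grouping letters into blocks of length $r$ turns a $\theta$-form into a $\theta^r$-form. Here $\QQ(\theta^r)=\QQ(\theta)$, since no other conjugate of $\theta$ has the same modulus.

\subsection{Reduction to Pisot Form}

Let $A$ be an interpreted copy of $\ZZ$ in positional form. We identify each $x\in A$ with the integer $\nu(x)$, so that $V=\QQ$.

Let $Z$ consist of $1$ and the non-zero roots of a polynomial annihilating all weights. Choose $q$ divisible by the order of every root of unity of the form $\lambda/\mu$ with $\lambda,\mu\in Z$. Passing to base $k^q$ replaces $Z$ by its set of $q$-th powers. So we may assume that no quotient of distinct elements of $Z$ is a root of unity.

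Let $d(a)$ be the exponential part of $c(a)$, and let $W$ be the $\QQ[t]$-module generated by the $d(a)$. It is finite-dimensional, and $t$ and all $t^q-1$ with $q\geq1$ are invertible on it. Its elements have the form $s_n=\sum_\lambda P_\lambda(n)\lambda^n$, with polynomials $P_\lambda$ and $\lambda\in Z\setminus\{1\}$. For each $q$ the numbers $\lambda^q$ are distinct and different from $1$. Hence
\begin{equation}\label{nd}
\text{if $s\in W$ and $(s_{qj})_j$ is eventually constant, then $s=0$.}
\end{equation}

By Lemma~\ref{nopoly}, the difference $\kappa_n(a)=c_n(a)-d(a)_n$ equals a constant $\kappa_\infty(a)$ for large $n$. Put
\[
\Phi(x)=\sum_nt^nd(x_n)\in W,\qquad\kappa(x)=\sum_n\kappa_n(x_n).
\]
Then
\begin{equation}\label{split}
x=\Phi(x)_0+\kappa(x)\qquad(x\in A).
\end{equation}
Define $\Phi$ on strings by the same formula. For $|w|=q\geq1$, summing a geometric series gives
\begin{equation}\label{geom}
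\Phi(uw^jv)=\eta+t^{qj}\gamma,\qquad\eta=\Phi(u)-t^{|u|}(t^q-1)^{-1}\Phi(w),
\end{equation}
where $\gamma\in W$ does not depend on $j$. Note that $\eta$ does not depend on $v$.

\begin{lemma}\label{quasi}
\begin{enumerate}[(a)]
\item The function $\kappa$ has finite range and definable fibres on $A$.
\item The expression $\Phi(x)+\Phi(y)-\Phi(x+y)$ takes finitely many values for $x,y\in A$.
\item The space $W$ is spanned by definable sequences in $A$. For each such $s\in W$, the expression $\Phi(s_n)-t^ns$ takes finitely many values.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Extend $\kappa_\infty$ additively to strings. Let $w$ be a loop of length $q$ at a useful state of an automaton for $A$. For suitable $u,v$, the words $uw^jv$ form a sequence in $A$ that is definable in base $k^q$. By \eqref{split} and \eqref{geom}, its $j$-th term equals $\gamma_{qj}+j\kappa_\infty(w)+\mathrm{const}$ for large $j$. The sequence $(\gamma_{qj})_j$ is exponential, so Lemma~\ref{nopoly} gives $\kappa_\infty(w)=0$.

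Removing loops, we see that $\kappa_\infty$ takes finitely many values on prefixes of elements of $A$. An automaton can keep track of these values. The difference between $\kappa(x)$ and $\sum_n\kappa_\infty(x_n)$ depends on a bounded number of initial letters, so (a) follows.

(b) By (a), it suffices to consider the definable set of triples $(x,y,z)$ with $x+y=z$ and with prescribed values of $\kappa(x),\kappa(y),\kappa(z)$. Put $\Delta(x,y,z)=\Phi(x)+\Phi(y)-\Phi(z)$. By \eqref{split}, the term $\Delta(x,y,z)_0$ is constant on this set. Formula \eqref{geom} also holds for $\Delta$, over the product alphabet.

Take an automaton for the set, with $N$ states. Every triple in the set can be written as $uwv$, where $w$ is a loop of the run and $|uw|\le N$. All $uw^jv$ lie in the set, so $\eta_0+\gamma_{qj}$ is constant in $j$. By \eqref{nd}, $\gamma=0$. Thus $\Delta(uwv)=\eta$ depends only on $(u,w)$, for which there are finitely many choices.

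(c) Every element of $W$ is a $\QQ[t]$-combination of weights. So some positive integer multiple of it is a definable sequence in $A$.

Let $s\in W$ be such a sequence. Definable sets of positions are ultimately periodic. So by (a) there is $q$ such that, for each $r<q$, the sequence $(s_{qj+r})_j$ has step $q$ and $\kappa(s_{qj+r})$ is eventually constant. By \eqref{geom} and the invertibility of $t$, we have $\Phi(s_{qj+r})=\eta+t^{qj}\gamma$ for large $j$, with $\eta,\gamma$ depending on $r$. By \eqref{split}, the sequence $((t^rs-\gamma)_{qj})_j$ is eventually constant. Hence $\gamma=t^rs$ by \eqref{nd}, and $\Phi(s_{qj+r})-t^{qj+r}s=\eta$ for large $j$. \qed
\end{proof}

\begin{theorem}\label{normal}
Every copy of $(\ZZ,+)$ interpreted in $\fN_k$ is definably isomorphic to one that is in $\theta$-form in base $k^q$, for some Pisot number $\theta$ and some $q\ge1$.
\end{theorem}
\begin{proof}
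We keep the above notation. Since $A$ is infinite, \eqref{split} and Lemma~\ref{quasi}(a) give $W\ne0$.

\emph{Step 1: the eigenvalues of $t$ are algebraic integers.} By Lemma~\ref{quasi}(b), the set $\Phi(A)$ lies in the group generated by $\Phi(1)$ and finitely many other elements. Take a basis of $W$ consisting of definable sequences. By Lemma~\ref{quasi}(c), all their shifts lie in one finitely generated group. So these shifts generate a $t$-invariant lattice of full rank in $W$.

\emph{Step 2: exactly one eigenvalue has modulus greater than $1$.} By Lemma~\ref{quasi}(b) and the usual homogenization argument, $2^{-j}\Phi(2^jx)$ converges in $W\otimes\RR$. The limit is additive in $x$ and lies at bounded distance from $\Phi(x)$. So there is $\xi\in W\otimes\RR$ with
\begin{equation}\label{line}
\Phi(x)=x\,\xi+O(1)\qquad(x\in\ZZ).
\end{equation}
Lemma~\ref{quasi}(c) and linearity now give
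\begin{equation}\label{bounded}
t^ns-s_n\xi=O_s(1)\qquad\text{for every }s\in W\otimes\CC.
\end{equation}

Regard $W\otimes\CC$ as a space of complex sequences. Every eigenvector of $t$ with eigenvalue $\lambda$ is a multiple of $\varepsilon_\lambda=(\lambda^n)_n$. If $|\lambda|>1$, then \eqref{bounded} says that $\lambda^n(\varepsilon_\lambda-\xi)$ is bounded, so $\xi=\varepsilon_\lambda$. Hence there is at most one such eigenvalue.

No eigenvalue is zero or a root of unity. By Step~1 and Kronecker's theorem, each eigenvalue has a conjugate of modulus greater than $1$. So the eigenvalues are the conjugates of a single number $\theta$ with $|\theta|>1$, and the others have modulus at most $1$. In particular, $\theta$ is real.

\emph{Step 3: $W\cong\QQ(\theta)$.} If $\theta$ were a multiple eigenvalue, then $W\otimes\CC$ would contain $s=(n\theta^n)_n$. But $t^ns-s_n\xi=\theta^ns$ is unbounded, contrary to \eqref{bounded}. So the characteristic polynomial of $t$ is the minimal polynomial of $\theta$.

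We may therefore identify $\QQ(\theta)$ with $W$ by $\varphi\mapsto(\Tr(\varphi\theta^n))_n$. Then $\Phi(x)=\sum d(x_n)\theta^n$, and \eqref{split} becomes $x=\Tr\Phi(x)+\kappa(x)$. The coordinates of $\varphi$ in the basis $(\varepsilon_{\sigma(\theta)})_\sigma$ are the numbers $\sigma(\varphi)$, where $\sigma$ ranges over the embeddings of $\QQ(\theta)$ in $\CC$. Since $\xi=\varepsilon_\theta$, it follows from \eqref{line} that $\sigma(\Phi(x))$ is bounded on $A$ for every $\sigma\ne\mathrm{id}$.

\emph{Step 4: no conjugate has modulus $1$.} By Lemma~\ref{pump}(a), applied to $x\mapsto2x$ and $x\mapsto2x+1$, the integers in $[0,2^N)$ have length $O(N)$. So in some fibre of $\kappa$ the number of words of length at most $n$ is not polynomially bounded.

An automaton for this fibre has a useful state with two different loops $w,w'$ of the same length $q$. To see this, cut an accepting run at its last visit to the initial state, then at its last visit to the next state, and so on. This splits the input into boundedly many loops and single letters. If loops were determined by their states and lengths, there would be only polynomially many accepted strings of length $n$.

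Choose $u,v$ so that $u\{w,w'\}^*v$ lies in the fibre. The words $uwv$ and $uw'v$ are different integers with the same value of $\kappa$, so $\Phi(w)\ne\Phi(w')$. For $J\subseteq\{0,\ldots,N-1\}$, replace the copies of $w$ with indices in $J$ by $w'$ in the word $uw^Nv$. This changes $\sigma\circ\Phi$ by
\[
\sigma\bigl(\theta^{|u|}(\Phi(w')-\Phi(w))\bigr)\sum_{j\in J}\sigma(\theta)^{qj}.
\]
Suppose $|\sigma(\theta)|=1$. We can choose $J$ with $|J|\ge N/4$ so that all terms of the last sum lie in one quadrant. The change is then unbounded as $N\to\infty$, contrary to Step~3.

Thus $\theta$ or $-\theta$ is a Pisot number. In the second case, group the letters in pairs, which replaces $\theta$ by the Pisot number $\theta^2$. \qed
\end{proof}

\repeattheorem{integers}
\begin{proof}
By Corollary~\ref{standard} and Theorem~\ref{normal}, the model is definably isomorphic to the group of some $\fP(\theta,q)$, whose order is definable. \qed
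\end{proof}

\repeattheorem{main}
\begin{proof}
Adjoining negatives to $\fA$ gives an interpreted ordered group that satisfies $\Th(\ZZ,+)$. By Corollary~\ref{standard} this group is infinite cyclic, which proves (a). Choose its isomorphism $\nu$ with $\ZZ$ so that $\nu(\fA)=\NN$.

By Theorem~\ref{normal}, $\fA$ is definably isomorphic to the non-negative part of some $\fP(\theta,q)$. These models exist for all $\theta$ and $q$, so \eqref{exponent} gives (b).

Definably isomorphic models have the same exponent, as noted in Section~2.2. Conversely, take two models with the same exponent. Put their groups in $\theta$-form in base $k^q$ and in $\theta'$-form in base $k^{q'}$, respectively. Then $\theta^{q'}=(\theta')^q$. So in base $k^{qq'}$ both groups are in $\theta^{q'}$-form, and both models are definably isomorphic to the non-negative part of $\fP(\theta^{q'},qq')$. Finally, the identity interpretation has exponent $1$. \qed
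\end{proof}

We now recover the theorem of Pakhomov and Zapryagaev.

\begin{corollary}[\cite{pz}]\label{pzcor}
If a model $\fA$ of $\PrA$ is interpreted in $(\NN,+)$, then its isomorphism $f$ onto $(\NN,+)$ is definable in $(\NN,+)$.
\end{corollary}
\begin{proof}
Choosing lexicographically least codes, we may assume that equality is absolute. Every infinite Presburger set is in Presburger-definable bijection with some $\NN^m$ \cite{cluckers}. So we may assume that the domain is $\NN^m$. Then $\delta(\fA)=m$ for every $k$.

Read the letters of $\{0,\ldots,k-1\}^m$ as digits in base $k^m$. This gives a bijection $h_k\colon\NN^m\to\NN$, which is the identity if $m=1$. Both $h_k$ and its inverse take definable relations to definable relations. Pulling addition back along $h_k$ gives a second model with exponent $m$. By Theorem~\ref{main}(c), the map $h_k^{-1}\circ f$ is definable in $\fN_k$.

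Let $L=\NN\times\{0\}^{m-1}$. The set $f(L)$ is then definable in every $\fN_k$. By Theorem~\ref{cs} it is ultimately periodic, and being infinite it has positive density. On the other hand, by Lemma~\ref{pump}(a), $f(x)<k^{mn}$ implies $\len(x)\le n+O(1)$. So $f(L)$ has only $O(k^n)$ elements below $k^{mn}$. Hence $m=1$. Now $f$ itself is definable in every $\fN_k$, and Theorem~\ref{cs} applies again. \qed
\end{proof}

\section{Visser's Conjecture for Automatic Structures}

Since interpretations in $\fN_k$ are not unique, the derivation of Visser's conjecture in \cite{zoethout,pz} does not apply directly. Instead we construct a model of the given finite theory in which the interpreted integers lack division with remainder. The reason is that finitely many automata produce periods involving only finitely many primes.

\repeattheorem{finite}
\begin{proof}
Since $\PrA$ interprets $\Th(\ZZ,+)$, it suffices to treat the latter. Suppose $\iota$ interprets $\Th(\ZZ,+)$ in a finitely axiomatized theory $\mathbf T$. We may assume that the language of $\mathbf T$ is finite. Let $\fM\models\mathbf T$ be interpreted in $\fN_k$ with absolute equality.

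Let $A$ be the group given by $\iota$ in $\fM$, with each element represented by its least code. Let $\rho$ be the definable map that sends each $\iota$-code to the element of $A$ that it codes, and all other tuples to zero. By Corollary~\ref{standard} and Theorem~\ref{normal}, $A$ is definably isomorphic to some $\fP(\theta,q)$. Replace $k$ by $k^q$. Then
\[
U^{(i)}_n=\Tr(\alpha\theta^{n+i})\qquad(0\le i<\deg\theta)
\]
are definable sequences in $A$, with $\alpha\ne0$ as in Section~4.1.

Write the axioms of $\mathbf T$ and the formulas of $\iota$ using $\neg,\wedge,\exists$. For each existential subformula take a Skolem function on $\fM$ that returns the least witness if there is one, and a fixed element otherwise. These finitely many functions are definable in $\fN_k$. Choose $e$ so that Lemma~\ref{pump}(b) holds for all of the following: the Skolem functions, the operations of $\fM$, the map $\rho$, the addition of $A$, and the maps $k^n\mapsto U^{(i)}_n$.

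Call a sequence $s$ of words \emph{smooth} if $(s_{Pj})_j$ has step $P$ for some power $P$ of $e$. This then holds for all larger powers. Constant sequences and the $U^{(i)}$ are smooth. A tuple of sequences is smooth if and only if its components are. The functions on $\fM$ and $A$ just listed preserve smoothness.

Let $\mathcal U$ be an ultrafilter on $\NN$ that contains the set of positive multiples of each positive integer. It is non-principal. The classes of smooth sequences form a substructure $\mathfrak S$ of the ultrapower $\fM^{\mathcal U}$, closed under the chosen Skolem functions. By induction on subformulas, the axioms of $\mathbf T$ and the formulas of $\iota$ are absolute between $\mathfrak S$ and $\fM^{\mathcal U}$.

So $\mathfrak S\models\mathbf T$, and $\iota$ defines in $\mathfrak S$ a model $H$ of $\Th(\ZZ,+)$. It is a subgroup of $A^{\mathcal U}$ containing $A$ and the classes of the $U^{(i)}$.

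Fix $b\ge1$. The subgroup $bH$ has index $b$ in $H$, and $0,\ldots,b-1$ are pairwise incongruent modulo $b$ even in $A^{\mathcal U}$. So for each $i$ there are an integer $r$ and a smooth sequence $s$ of tuples such that
\[
U^{(i)}_n=b\,\rho(s_n)+r\qquad\text{for $\mathcal U$-almost all }n.
\]
Both sides are smooth, say with the same power $P$. They agree at infinitely many multiples of $P$, and hence at all large multiples of $P$. Take one $P$ for all $i$ and subtract consecutive terms. For all large $j$ we get
\begin{equation}\label{cong}
\Tr\bigl(\alpha\theta^i\cdot\theta^{Pj}(\theta^P-1)\bigr)\in b\ZZ\qquad(0\le i<\deg\theta).
\end{equation}

Let $\mathcal O$ be the ring of integers of $\QQ(\theta)$. The trace form is non-degenerate. So there is an integer $N\ge1$, independent of $b$, such that $N\varphi\in\mathcal O$ whenever $\varphi\in\QQ(\theta)$ and $\Tr(\alpha\theta^i\varphi)\in\ZZ$ for all $i<\deg\theta$. By \eqref{cong}, $N\theta^{Pj}(\theta^P-1)\in b\mathcal O$.

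Choose a prime $p$ dividing none of $e$, $N$ and the norm of $\theta$, and take $b=p^h$. Then $\theta^P\equiv1\pmod{p^h\mathcal O}$ for some power $P$ of $e$. So for every $h\geq1$ the order of $\theta$ in $(\mathcal O/p^h\mathcal O)^\times$ is prime to $p$.

Let $l$ be the order of $\theta$ modulo $p\mathcal O$. Since $\theta^l\in1+p\mathcal O$, its order modulo $p^h\mathcal O$ is a power of $p$. This order is also prime to $p$, so $\theta^l\equiv1\pmod{p^h\mathcal O}$ for all $h$. Hence $\theta^l=1$, which contradicts $\theta>1$.

The last assertion follows because $\fN_k$ is an automatic model of every subtheory of $\BA_k$, and $\BA_k$ extends $\PrA$. \qed
\end{proof}

\begin{corollary}
If an automatic structure $\fM$ interprets $(\NN,+)$ without parameters, then $\Th(\fM)$ is not interpretable in any of its finitely axiomatized subtheories.
\end{corollary}
\begin{proof}
Such a subtheory would have the automatic model $\fM$ and would interpret $\PrA$. \qed
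\end{proof}

\end{document}
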